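\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\C}{\gamma}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\title{\textbf{A short proof that the Kimura $3$-parameter model\\
has phylogenetic complexity four}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Micha{\l}ek and Ventura proved the conjecture of Sturmfels and
Sullivant that the ideals of the Kimura $3$-parameter model are generated in
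degree four. We give a short proof that needs no computer. Quadratic moves
reduce the problem to the tree with three leaves, which we treat using the
affine plane of order four.
\end{abstract}

\section{Introduction}

In \emph{phylogenetics}, the evolution of a site of DNA is described by a
Markov process on a tree. The distributions that the process can produce at the
leaves satisfy polynomial equations, and a basic problem is to find generators
for the ideal of these equations. A model is \emph{group-based} if its states
form a finite abelian group $G$ and the probability of a mutation depends only
on the difference of the two states. Taking $G=\ZZ_2\times\ZZ_2$, with one
element for each nucleobase, gives the \emph{Kimura $3$-parameter model}
\cite{K81}.

\begin{definition}[{\bf Phylogenetic complexity} \cite{SS}]
Write $X(G,K_{1,n})$ for the variety of the model on the star with $n$ leaves.
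The phylogenetic complexity $\phi(G)$ is the least $k$ such that, for every
$n$, the ideal of $X(G,K_{1,n})$ is generated in degree at most $k$.
\end{definition}

The following statement was conjectured by Sturmfels and Sullivant
\cite[Conjecture 30]{SS} and proved by Micha{\l}ek and Ventura \cite{MV19}.
Our purpose is to give a simpler proof.

\begin{maintheorem}
$\phi(\ZZ_2\times\ZZ_2)=4$.
\end{maintheorem}

The bound then holds for all trees, since the ideal of a tree is generated by
quadrics and by lifts, of the same degree, of the generators for the stars at
its inner vertices \cite[Theorem 26]{SS}.

\topic{Algebraic varieties associated to a model.}
On the star, the model has one function $f_i:G\to\CC$ for each edge, and
$X(G,K_{1,n})$ is the projective variety parametrized by
\[
p(s_1,\dots,s_n)=\sum_{g\in G}\ \prod_{i=1}^n f_i(s_i-g).
\]
The Fourier coefficient of $p$ at characters $(\chi_1,\dots,\chi_n)$ equals
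$|G|\prod_i\hat f_i(\chi_i)$ if $\chi_1\cdots\chi_n$ is trivial, and zero
otherwise. Thus a linear change of coordinates makes the parametrization
monomial \cite{HP,ES,SS}. Identifying $G$ with its dual and dropping the zero
coordinates gives the toric ideal of Section~\ref{sec:notation}.

\topic{Earlier contributions.}
Sturmfels and Sullivant \cite{SS} proved that $\phi(\ZZ_2)=2$ and computed the
Kimura ideal for three leaves. Micha{\l}ek \cite{M13} obtained the bound four
for the projective scheme, that is, up to saturation. Micha{\l}ek and Ventura
showed that $\phi(G)$ is always finite \cite{MV17} and then proved the Main
Theorem \cite{MV19}. Their proof reduces the Hamming distance between two rows
of a pair of tables by a long case analysis. It also relies on computer
calculations for $n\le 6$, combined for $n=6$ with bounds on
Castelnuovo--Mumford regularity.

We use several ideas from earlier work. Tables, moves and counting functions
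are the language of \cite{MV17,MV19}, where the induction on $n$ also proceeds
by adding two columns together. Comparing a star with the trees obtained by
splitting its inner vertex was proposed by Donten-Bury and Micha{\l}ek
\cite{DBM}. Lemma~\ref{lem:gluing} is the toric fiber product argument of
\cite{SS,Sul}. Connecting two tables by first matching their projections is the
strategy used for fiber products of higher codimension in \cite{EKS,RS}. The
count in Lemma~\ref{lem:counting} is a form of the facet inequalities of
\cite{MRV}, which Vodi\v{c}ka \cite{Vod} used, together with a parity argument,
to prove normality.

The main new step is Proposition~\ref{prop:balance}: for any split of the
leaves, quadratic moves suffice to match the projections. The proof of the Main
Theorem uses no result of the papers above beyond the toric description of the
model.

\topic{Plan of the article.}
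Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:structure} we
deduce the Main Theorem from two propositions, which are proved in
Sections~\ref{sec:tripod} and~\ref{sec:balance}.

\section{Preliminaries and notation}\label{sec:notation}

\topic{Groups.}
From now on $G=\ZZ_2\times\ZZ_2=\{0,\A,\B,\C\}$. Every element is its own
inverse. Every two-element subset of $G$ is a coset of a subgroup of order two,
and its complement is the other coset. For $t\neq 0$, the subgroups that do not
contain $t$ are the trivial one and two subgroups of order two.

\topic{The toric ideal.}
Let $[n]=\{1,\dots,n\}$. For $r\in G^n$ and $S\subseteq[n]$ put
$r(S)=\sum_{i\in S}r(i)$. We call $r$ a \emph{flow} if $r([n])=0$. The ideal
$I_n$ of $X(G,K_{1,n})$ is the kernel of
\[
\CC[x_r: r\text{ a flow}]\longrightarrow\CC[z_{i,g}: i\in[n],\,g\in G],
\qquad x_r\longmapsto\prod_{i=1}^n z_{i,r(i)}.
\]

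\topic{Binomials, tables, and moves.}
A \emph{table} is a finite multiset of flows, called its \emph{rows}. By ``two
rows'' we mean two members of the multiset, which may be equal as flows. Two
tables are \emph{compatible} if, for each $i$, their $i$th columns agree as
multisets. A \emph{move of degree $k$} replaces $k$ rows of a table by a
compatible table. Moves are reversible.

The ideal $I_n$ is spanned by the binomials
$\prod_{r\in T}x_r-\prod_{r\in T'}x_r$ with $T$ and $T'$ compatible. We use the
standard criterion \cite[Theorem 3.1]{DS}: $I_n$ is generated in degree at most
$k$ if and only if any two compatible tables with $n$ columns are joined by a
sequence of moves of degree at most $k$.

If two rows $r,s$ satisfy $r(S)=s(S)$, then exchanging their entries in the
columns of $S$ gives two flows again. We call this quadratic move the
\emph{swap of $r$ and $s$ on $S$}. The modified rows keep the names $r$ and
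$s$.

\topic{Splits and labels.}
A \emph{split} is a partition $[n]=L\sqcup R$ into two nonempty \emph{sides}.
Given a split, the \emph{label} of a flow $r$ is
\[
\lambda(r)=r(L)=r(R).
\]
We write $m_T(K)$ for the number of rows of $T$ with label in $K\subseteq G$,
and $m_T(g)$ for $m_T(\{g\})$. Tables $T,T'$ \emph{have the same labels} if
$m_T=m_{T'}$. A swap on a subset of one side is called a swap \emph{inside}
that side. It changes no label and no entry on the other side.

The labels of $T$ add up to the sum of all its entries in the columns of $L$,
which is the same for compatible tables. Reducing this sum modulo a subgroup of
order two, we see that compatible tables $T,T'$ satisfy
\begin{equation}\label{eq:parity}
m_T(K)\equiv m_{T'}(K)\pmod 2\qquad\text{whenever }|K|=2.
\end{equation}

\section{Complexity of the Kimura $3$-parameter model}

\subsection{Main result and structure of the proof}\label{sec:structure}

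The proof is an induction on $n$. The first proposition is its base, and the
second provides the inductive step.

\begin{proposition}\label{prop:tripod}
The ideal $I_3$ is generated in degree at most four, but not in degree at most
three.
\end{proposition}

\begin{proposition}\label{prop:balance}
Fix a split. Any two compatible tables can be transformed by swaps into two
tables with the same labels.
\end{proposition}

Once the labels agree, the two sides can be treated separately.

\begin{lemma}[{\bf Gluing Lemma}]\label{lem:gluing}
Fix a split, and suppose that $I_{|L|+1}$ and $I_{|R|+1}$ are generated in
degree at most four. Then compatible tables $T,T'$ with the same labels are
joined by moves of degree at most four.
\end{lemma}

\begin{proof}
Let $T_L$ be the table with rows $(r|_L,\lambda(r))$ for $r\in T$, and define
$T_R,T'_L,T'_R$ in the same way. The tables $T_L$ and $T'_L$ are compatible, so
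they are joined by moves of degree at most four. Such a move preserves the
multiset of labels of the rows it involves. We can therefore attach the
$R$-parts of the old rows to new rows with the same labels. This lifts the move
to a move of the same degree on $T$ that does not change $T_R$. Hence we may
arrange that $T_L=T'_L$, and then likewise that $T_R=T'_R$.

Now $T'$ is obtained from $T$ by permuting the $R$-parts among rows with equal
labels. This permutation is a product of transpositions of the same kind, and
each of these is a swap on $R$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $n\le2$ a table is determined by its first column, so $I_n=0$.
Proposition~\ref{prop:tripod} settles $n=3$ and shows that $\phi(G)\ge4$. For
$n\ge4$ take $L=\{1,2\}$ and $R=\{3,\dots,n\}$. By
Proposition~\ref{prop:balance}, quadratic moves transform any two compatible
tables into tables with the same labels. By induction $I_3$ and $I_{n-1}$ are
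generated in degree at most four, so the Gluing Lemma joins these tables by
moves of degree at most four.
\end{proof}

\subsection{The case of $n=3$ leaves}\label{sec:tripod}

\begin{proof}[Proof of Proposition~\ref{prop:tripod}]
\textbf{Upper bound.} Identify $G$ with the additive group of
$\FF_4=\{0,1,\omega,\omega^2\}$, and the flow $(x,y,x+y)$ with the point
$(x,y)$ of the plane $\FF_4^2$. The lines of this plane form five parallel
classes, namely the level sets of
\[
x,\qquad y,\qquad x+y,\qquad x+\omega y,\qquad x+\omega^2y.
\]
Two tables are compatible exactly when they have equally many points on each
line of the first three classes. Let $P_1,\dots,P_4$ and $Q_1,\dots,Q_4$ be the
lines of the last two classes, in any order, and let $p_{ij}$ be the point
$P_i\cap Q_j$. Nonparallel lines meet exactly once, so
$P_1\cup\dots\cup P_k$ is compatible with $Q_1\cup\dots\cup Q_k$. Removing the
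common points shows that, for $k=1,2,3$, the tables
\[
U_k=\{p_{ij}: i\le k<j\}\qquad\text{and}\qquad V_k=\{p_{ij}: j\le k<i\}
\]
are compatible. Each has $k(4-k)\le4$ rows.

Let $T\ne T'$ be compatible. We show that one move of degree at most four gives
them a common row. The upper bound follows by deleting that row and using
induction on the number of rows.

Let $f(p)$ be the multiplicity of $p$ in $T$ minus its multiplicity in $T'$,
and let $f(\ell)$ be the sum of $f$ over a line $\ell$. Then $f$ sums to zero
over the plane and over each line of the first three classes. The five lines
through $p_{ij}$ cover every other point exactly once. Summing $f$ over these
lines, and writing $f_{ij}=f(p_{ij})$, we get
\begin{equation}\label{eq:additive}
4f_{ij}=f(P_i)+f(Q_j).
\end{equation}
Order the lines so that $f(P_1)\ge\dots\ge f(P_4)$ and
$f(Q_1)\le\dots\le f(Q_4)$. Then $f_{ij}$ is nonincreasing in $i$ and
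nondecreasing in $j$. As $f$ is nonzero and has sum zero, $f_{14}>0>f_{41}$.
In particular $p_{14}\in T$ and $p_{41}\in T'$. By \eqref{eq:additive},
\[
\sum_{k=1}^3\,(f_{k,k+1}-f_{k+1,k})=f_{14}-f_{41}>0,
\]
so for some $k$ we have $f_{k,k+1}>0$ or $f_{k+1,k}<0$. In the first case $f$
is positive on $U_k$, so $U_k\subseteq T$, and replacing $U_k$ by $V_k$ puts
$p_{41}$ into $T$. In the second case $f$ is negative on $V_k$, so
$V_k\subseteq T'$, and replacing $V_k$ by $U_k$ puts $p_{14}$ into $T'$. In
both cases we have a common row.

\smallskip
\noindent\textbf{Lower bound.} Consider the compatible tables
\[
T=\begin{bmatrix}0&\B&\B\\ \B&0&\B\\ \A&\A&0\\ \C&\C&0\end{bmatrix},\qquad
T'=\begin{bmatrix}0&0&0\\ \B&\B&0\\ \A&\C&\B\\ \C&\A&\B\end{bmatrix}.
\]
Any table compatible with them has rows $(g,\pi(g),g+\pi(g))$ for $g\in G$,
where $\pi$ is a permutation and $g+\pi(g)$ takes each of the values $0,\B$
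twice. So $\pi$ transposes one of the pairs $\{0,\B\}$, $\{\A,\C\}$ and fixes
the other pointwise, and the table is $T$ or $T'$. These two have no common
row. Hence no move of degree at most three changes $T$.
\end{proof}

\subsection{Matching the labels}\label{sec:balance}

Fix a split and compatible tables $T,T'$. For two rows $r,s$ of $T$ and a side
$A\in\{L,R\}$, let $D_A(r,s)$ be the subgroup of $G$ generated by the elements
$r(i)+s(i)$ with $i\in A$. Since $G$ has exponent two,
\[
D_A(r,s)=\{r(S)+s(S):S\subseteq A\}.
\]
In particular, $D_A(r,s)$ contains $\lambda(r)+\lambda(s)$. We shall change
labels by means of the following observation.
\begin{equation}\label{eq:shift}
\text{If }t\in D_L(r,s)\cap D_R(r,s),\text{ then a swap of $r$ and $s$ adds
$t$ to both their labels.}\tag{$\star$}
\end{equation}
Indeed, choose $S_1\subseteq L$ and $S_2\subseteq R$ with
$r(S_1)+s(S_1)=r(S_2)+s(S_2)=t$, and swap on $S_1\cup S_2$.

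The next lemma lets us move $D_A(r,s)$ out of a given subgroup without changing
any label.

\begin{lemma}[{\bf Counting Lemma}]\label{lem:counting}
Let $K$ be a coset of a subgroup $H$ of order two, with $m_T(K)>m_{T'}(K)$. Let
$r,s$ be two rows of $T$ such that $\{\lambda(r),\lambda(s)\}$ is the set of
all elements of $K$ that occur as labels in $T$. Suppose that
$D_A(r,s)\subseteq H$ for a side $A$. Then, after possibly interchanging the
names $r$ and $s$, there are a third row $q$ of $T$ and a set $S\subseteq A$
such that
\[
q(S)=r(S)\qquad\text{and}\qquad q(i)+r(i)\notin H\ \text{ for some }i\in S.
\]
After the swap of $r$ and $q$ on $S$, we have $D_A(r,s)\not\subseteq H$.
\end{lemma}

\begin{proof}
For any flow $q$ put
\[
e(q)=\#\{i\in A: q(i)+r(i)\notin H\}.
\]
Since $D_A(r,s)\subseteq H$, using $s$ in place of $r$ gives the same function,
and $e(r)=e(s)=0$. Reducing $q(A)+r(A)$ modulo $H$ shows that $e(q)$ is odd
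exactly when $\lambda(q)\notin K$. The sum of $e$ over a table depends only on
its columns as multisets. Therefore
\[
\sum_{q\in T}e(q)=\sum_{q\in T'}e(q)\ \ge\ m_{T'}(G\setminus K)\ >\
m_T(G\setminus K).
\]
If $e$ were at most one on every row of $T$, the left side would equal
$m_T(G\setminus K)$. So some row $q$ of $T$ has $e(q)\ge2$, and it is neither
$r$ nor $s$.

If $e(q)$ is even, then $\lambda(q)\in K$. Thus $q$ has the label of $r$ or of
$s$, say of $r$, and we take $S=A$. If $e(q)$ is odd, then at least three of
the elements $q(i)+r(i)$, $i\in A$, lie in the two-element set $G\setminus H$.
Two of them are equal, and we let $S$ consist of their columns.

After the swap, $D_A(r,s)$ contains $q(i)+s(i)$ for all $i\in S$, where the
entries are those before the swap. Modulo $H$ these are the elements
$q(i)+r(i)$, so one of them lies outside $H$.
\end{proof}

We apply the lemma first to two rows with distinct labels, and then to two rows
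with equal labels.

\begin{lemma}\label{lem:distinct}
Let $K$ be a two-element subset of $G$ with $m_T(K)>m_{T'}(K)$. Suppose that
both elements of $K$ occur as labels in $T$. Then swaps on $T$ can replace one
copy of each of these labels by the two elements of $G\setminus K$, leaving all
other labels unchanged.
\end{lemma}

\begin{proof}
Take rows $r,s$ carrying the two labels, and let $H$ be generated by
$\lambda(r)+\lambda(s)$, so that $K$ is a coset of $H$. The group $D_L(r,s)$
contains $H$, and continues to do so after swaps inside $L$. If it equals $H$,
the Counting Lemma gives a swap inside $L$ that makes it equal to $G$. Do the
same inside $R$, which does not affect $D_L(r,s)$. Now apply \eqref{eq:shift}
with any $t\notin H$.
\end{proof}

\begin{lemma}\label{lem:equal}
Let $g\ne h$. Suppose that all labels of $T$ and $T'$ lie in $\{g,h\}$, and
that $m_T(g)>m_{T'}(g)$. Then swaps on $T$ can replace two labels $g$ by two
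labels $h$, leaving all other labels unchanged.
\end{lemma}

\begin{proof}
Put $t=g+h$, and let $H_1,H_2$ be the subgroups of order two that do not
contain $t$. Each coset $g+H_j$ meets $\{g,h\}$ only in $g$. Hence
$m_T(g+H_j)>m_{T'}(g+H_j)$, and \eqref{eq:parity} shows that $T$ has two rows
$r,s$ with label $g$. The Counting Lemma applies to these rows whenever
$D_A(r,s)$ lies in $H_1$ or in $H_2$. By \eqref{eq:shift}, it suffices to
achieve $t\in D_A(r,s)$ by swaps inside $A$, for each side $A$ in turn.

If $D_A(r,s)$ is trivial, one application of the Counting Lemma makes it
nontrivial. If it then does not contain $t$, we may assume that
$D_A(r,s)=H_1$. Take $q$ and $S$ from the Counting Lemma for $H_1$. Swapping
$r$ and $q$ on $S$ would turn $D_A(r,s)$ into a subgroup not contained in
$H_1$. We are done if that subgroup contains $t$, so suppose that it is $H_2$.
In terms of the entries before the swap, this gives
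\begin{equation}\label{eq:fail}
q(i)+s(i)\in H_2\quad\text{for }i\in S,\qquad
r(i)+s(i)\in H_1\cap H_2=\{0\}\quad\text{for }i\in A\setminus S.
\end{equation}
Since $r(A)=s(A)$, it follows that $s(S)=r(S)=q(S)$. We may therefore swap $s$
and $q$ on $S$ instead. This turns $D_A(r,s)$ into the group $D$ generated by
the elements $q(i)+r(i)$ with $i\in S$.

By the choice of $S$, we have $D\not\subseteq H_1$. If $D\subseteq H_2$, then
\eqref{eq:fail} would give $r(i)+s(i)\in H_2$ for every $i\in A$, whereas these
elements generate $H_1$. So $D$ lies in neither $H_1$ nor $H_2$, and therefore
$t\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Put $\delta=m_T-m_{T'}$ and
\[
\Delta=\sum_{K\subset G,\ |K|=2}|\delta(K)|.
\]
Apply swaps to both tables so that $\Delta$ is as small as possible, and
suppose that $\delta\ne0$. Note that $\delta(G)=0$, and that each $\delta(K)$
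in the sum is even by \eqref{eq:parity}.

\smallskip
\noindent\textbf{Step 1.} \emph{If $|K|=2$ and $\delta(K)>0$, then some element
of $K$ is not a label in $T$.} Otherwise apply Lemma~\ref{lem:distinct}. This
lowers $\delta(K)$ by two and raises $\delta(G\setminus K)=-\delta(K)$ by two.
Each of the other four two-element sets meets both $K$ and $G\setminus K$ once,
so its value is unchanged. Thus $\Delta$ drops by four, contradicting
minimality.

\smallskip
\noindent\textbf{Step 2.} An element at which $\delta$ is positive is a label
in $T$. By Step~1 there is only one such element $g$. By symmetry between $T$
and $T'$, there is only one element $h$ at which $\delta$ is negative. Thus
$\delta(g)=-\delta(h)=k>0$, and $\delta(x)=0$ for both $x\notin\{g,h\}$. For
such an $x$ we have $\delta(\{g,x\})=k$. So $k$ is even, and by Step~1 the
element $x$ is not a label in $T$. As $\delta(x)=0$, it is not a label in $T'$
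either. Now Lemma~\ref{lem:equal} lowers $\Delta$ from $4k$ to $4(k-2)$, again
contradicting minimality.
\end{proof}

This completes the proof of the Main Theorem. We end with a further consequence
of Proposition~\ref{prop:balance}. Given a split with $|L|,|R|\ge2$, consider
the tree with two inner vertices, one adjacent to the leaves in $L$ and the
other to the leaves in $R$. Its ideal $I_{L|R}\subseteq I_n$ is spanned by the
binomials of compatible tables with the same labels \cite{SS}. Donten-Bury and
Micha{\l}ek \cite[Section 3]{DBM} conjectured that these trees cut out the
variety of the star scheme-theoretically. For the Kimura model and $n>8$, they
showed that this follows from the Main Theorem. We obtain it for all $n\ge4$.

\begin{corollary}
For $n\ge4$, the ideal $I_n$ is the sum of the ideals $I_{L|R}$ over all splits
with $|L|,|R|\ge2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:balance}, $I_n$ is generated by any one $I_{L|R}$
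together with the quadrics given by swaps. A swap on $S$ leaves the table
unchanged unless $2\le|S|\le n-2$. In that range it preserves the labels for
the split $S\sqcup([n]\setminus S)$, so its quadric lies in the ideal of that
split.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{DS} P.~Diaconis and B.~Sturmfels, \emph{Algebraic algorithms for
sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{DBM} M.~Donten-Bury and M.~Micha{\l}ek, \emph{Phylogenetic invariants
for group-based models}, J. Algebr. Stat. 3 (2012), 44--63.

\bibitem{EKS} A.~Engstr\"om, T.~Kahle, and S.~Sullivant, \emph{Multigraded
commutative algebra of graph decompositions}, J. Algebraic Combin. 39 (2014),
335--372.

\bibitem{ES} S.~N.~Evans and T.~P.~Speed, \emph{Invariants of some probability
models used in phylogenetic inference}, Ann. Statist. 21 (1993), 355--377.

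\bibitem{HP} M.~D.~Hendy and D.~Penny, \emph{A framework for the quantitative
study of evolutionary trees}, Syst. Zool. 38 (1989), 297--309.

\bibitem{K81} M.~Kimura, \emph{Estimation of evolutionary distances between
homologous nucleotide sequences}, Proc. Natl. Acad. Sci. USA 78 (1981),
454--458.

\bibitem{MRV} M.~Mauhar, J.~Rusinko, and Z.~Vernon, \emph{H-representation of
the Kimura-3 polytope for the $m$-claw tree}, SIAM J. Discrete Math. 31 (2017),
783--795.

\bibitem{M13} M.~Micha{\l}ek, \emph{Constructive degree bounds for group-based
models}, J. Combin. Theory Ser. A 120 (2013), 1672--1694.

\bibitem{MV17} M.~Micha{\l}ek and E.~Ventura, \emph{Finite phylogenetic
complexity and combinatorics of tables}, Algebra Number Theory 11 (2017),
235--252.

\bibitem{MV19} M.~Micha{\l}ek and E.~Ventura, \emph{Phylogenetic complexity of
the Kimura $3$-parameter model}, Adv. Math. 343 (2019), 640--680;
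arXiv:1704.02584.

\bibitem{RS} J.~Rauh and S.~Sullivant, \emph{Lifting Markov bases and higher
codimension toric fiber products}, J. Symbolic Comput. 74 (2016), 276--307.

\bibitem{SS} B.~Sturmfels and S.~Sullivant, \emph{Toric ideals of phylogenetic
invariants}, J. Comput. Biol. 12 (2005), 204--228.

\bibitem{Sul} S.~Sullivant, \emph{Toric fiber products}, J. Algebra 316 (2007),
560--577.

\bibitem{Vod} M.~Vodi\v{c}ka, \emph{Normality of the Kimura $3$-parameter
model}, SIAM J. Discrete Math. 35 (2021); arXiv:1902.11057.

\end{thebibliography}
\end{small}

\end{document}
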